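\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\newcommand{\Ds}{(-\Delta)^s}
\newcommand{\U}{\mathcal U}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Nonuniqueness for fractional bistable equations in epigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Dirichlet problem for $\Ds u=f(u)$ has uncountably many positive bounded solutions in every Lipschitz domain that contains a double cone with a sufficiently thick waist. Here $n\geq2$, $s\in(0,1)$, and $f$ is any bistable nonlinearity with $\int_0^1f>0$.

In particular, uniqueness can fail in epigraphs that are unbounded from below. This answers a question of Berestycki, Graham, Wei, and Wu. Our solutions are infinite chains of spikes, and no nondegeneracy of the spikes is assumed.
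\end{abstract}

\maketitle

\section{Introduction and results}

Reaction-diffusion equations with fractional diffusion describe populations that disperse by long jumps. When the population cannot survive outside a region $\Omega\subset\R^n$, its steady states solve
\begin{equation}\label{eq}
\left\{\begin{array}{rcll}
\Ds u&=&f(u)&\textrm{in }\Omega\\
u&=&0&\textrm{in }\R^n\setminus\Omega.
\end{array}\right.
\end{equation}
A basic question is whether the shape of $\Omega$ forces the positive steady state to be unique.

Among unbounded domains, the most studied ones are the epigraphs
\[\Omega_\varphi=\bigl\{(y,t)\in\R^{n-1}\times\R\,:\,t>\varphi(y)\bigr\},\qquad\varphi\ \textrm{globally Lipschitz}.\]
For monostable nonlinearities of Allen--Cahn type, uniqueness holds in all of them. This is due to Berestycki, Caffarelli, and Nirenberg \cite{BCN} for $s=1$, and to Dipierro, Soave, and Valdinoci \cite{DSV} for $s\in(0,1)$.

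Bistable nonlinearities are more sensitive to the geometry. For $s=1$, Berestycki, Graham, and Wei \cite{BGW} proved uniqueness when $\varphi$ is bounded from below. Under additional conditions, they also constructed infinitely many solutions in domains containing a cone of aperture larger than $\pi$.

Very recently, Berestycki, Graham, Wei, and Wu \cite{BGWW} extended the uniqueness theorem to all $s\in(0,1)$. They left open whether uniqueness fails for the fractional problem when $\varphi$ is unbounded from below; see the discussion that follows Theorem 1.2 in \cite{BGWW}.

Here we show that it does fail, for every $s\in(0,1)$, every $n\geq2$, and every bistable nonlinearity.

\subsection{Assumptions}

We say that $f\in C^1([0,1])$ is \emph{bistable} if, for some $\theta\in(0,1)$,
\begin{equation}\label{bistable}
\begin{gathered}
f(0)=f(\theta)=f(1)=0,\qquad f<0\ \textrm{in}\ (0,\theta),\qquad f>0\ \textrm{in}\ (\theta,1),\\
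f'(0)<0,\qquad \int_0^1f>0.
\end{gathered}
\end{equation}
The model case is $f(u)=u(1-u)(u-\theta)$, with $\theta<1/2$.

The set $\Omega$ is open and has locally Lipschitz boundary. Solutions are bounded and continuous in $\R^n$, and satisfy the equation in the sense of distributions. They are then classical in $\Omega$.

Our geometric assumption involves the double cone
\[D_L=\bigl\{(x_1,x')\in\R\times\R^{n-1}\,:\,|x'|<L+a|x_1|\bigr\}.\]
Its opening $a\in(0,1]$ is fixed, and may be arbitrarily small.

\subsection{Main results}

Our main theorem reads as follows.

\begin{thm}\label{main}
Let $n\geq2$, $s\in(0,1)$, $a\in(0,1]$, and let $f$ satisfy \eqref{bistable}. Then, there is a constant $L_0$, depending only on $n$, $s$, $a$, and $f$, with the following property.

If $\Omega$ contains a congruent copy of $D_{L_0}$, then \eqref{eq} has uncountably many solutions with $0<u\leq1$ in $\Omega$. For each of the solutions constructed there are points $p_k\in\Omega$, $k\in\mathbb Z$, with $|p_j-p_k|$ comparable to $|j-k|$, such that
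\begin{equation}\label{shape}
u(p_k)\geq\theta\qquad\textrm{and}\qquad u(x)\leq C\sum_{k\in\mathbb Z}\bigl(1+|x-p_k|\bigr)^{-n-2s}.
\end{equation}
\end{thm}

For an epigraph, it is enough to look at the graph of $\varphi$ over one line.

\begin{cor}\label{cor-epi}
Let $n\geq2$, $s\in(0,1)$, and let $f$ satisfy \eqref{bistable}. Assume that, for some unit vector $e\in\R^{n-1}$,
\begin{equation}\label{descent}
\limsup_{t\to+\infty}\frac{\varphi(te)}{t}+\limsup_{t\to+\infty}\frac{\varphi(-te)}{t}<0.
\end{equation}
Then, \eqref{eq} has uncountably many solutions with $0<u\leq1$ in $\Omega_\varphi$.
\end{cor}

Some condition beyond $\inf\varphi=-\infty$ is needed, as a tilted half-space shows. In fact, \eqref{descent} is optimal among circular cones and among concave graphs. To see this we use \cite[Theorem 1.2]{BGWW}. It states that there is exactly one solution with $0<u\leq1$ in $\Omega_\varphi$ if $\inf\varphi>-\infty$, \eqref{bistable} holds, and
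\begin{equation}\label{extra}
f\in C^{1,\alpha}([0,1])\ \textrm{ for some }\ \alpha>\max\{0,1-2s\},\qquad f'(1)<0<f'(\theta).
\end{equation}

\begin{cor}\label{cor-sharp}
Let $n\geq2$, $s\in(0,1)$, and let $f$ satisfy \eqref{bistable} and \eqref{extra}. Consider the solutions of \eqref{eq} with $0<u\leq1$ in $\Omega_\varphi$.
\begin{itemize}
\item[(i)] If $\varphi(y)=b|y|$, there is exactly one when $b\geq0$, and there are uncountably many when $b<0$.
\item[(ii)] If $\varphi$ is concave, there is exactly one when $\varphi$ is affine, and there are uncountably many otherwise.
\end{itemize}
\end{cor}

This corollary is the only place where a result of \cite{BGWW} is used. We do not treat the remaining epigraphs, such as those for which $\varphi$ tends to $-\infty$ sublinearly.

The construction also applies to the fractional Schr\"odinger equation. By \cite[Theorem 1.2]{BGWW}, for such nonlinearities there are no positive bounded solutions in epigraphs bounded from below. We find the opposite behavior under \eqref{descent}.

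\begin{thm}\label{power}
Let $f(u)=u^p-u$, with $1<p<\frac{n+2s}{n-2s}$. Then, Theorem \ref{main} and Corollary \ref{cor-epi} hold with $\theta=1$, and with $u\leq C$ in place of $u\leq1$.
\end{thm}

\subsection{Some ingredients of the proof}

Our solutions resemble a rope under tension, made of infinitely many spikes that attract each other. The boundary pushes the rope slightly, and the opening of $D_L$ leaves room for the resulting deflection. For $s=1$, periodic chains of spikes were found by Dancer \cite{Dancer}, solutions with such chains as ends were constructed by Malchiodi \cite{Malchiodi}, and the solutions of \cite{BGW} are of a related type. For $s<1$, solutions with finitely many spikes were built by D\'avila, del Pino, and Wei \cite{DDW}.

There are two difficulties in our setting. First, gluing constructions normally require a nondegenerate spike. This is available for powers \cite{FLS}, but to our knowledge not for a general bistable $f$. We work instead with the whole set of radial solutions, and show that it has Leray--Schauder degree $-1$.

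Second, the spikes have polynomial tails, so that each one interacts with all the others. Small errors in the force on each spike could add up along an infinite chain. For this reason we do not estimate these forces one by one. We estimate the total force transmitted across a hyperplane between two consecutive spikes, which is given by a localized Pohozaev identity. The error in this flux is small uniformly along the chain, and we choose the positions so that the flux is constant.

Several tools come from earlier work. The use of conserved fluxes is classical for constant mean curvature surfaces \cite{KKS}. Localized Pohozaev identities in potential form were recently used for Lane--Emden systems in \cite{OpenAI,MW}. We compute the degree by adding a forcing term, as in \cite{FLN}. The a priori estimates for this step use the direct method of moving planes \cite{CLL} and a one-dimensional identity from \cite{CS}. Finally, Lemma \ref{matrix} is an elementary case of a theorem of Jaffard \cite{Jaffard}.

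\vspace{2mm}

Section \ref{sec2} contains the preliminary estimates and the Pohozaev identity. In Section \ref{sec3} we compute the degree of a single spike, and in Section \ref{sec4} we estimate the flux along a chain. Theorem \ref{main} is proved in Section \ref{sec5}. The remaining results are deduced in Section \ref{sec6}.

\section{Preliminary estimates and a localized Pohozaev identity}\label{sec2}

We denote
\[\beta=n+2s,\qquad \omega(x)=(1+|x|^2)^{-\beta/2},\qquad \rho(x)=(L^2+|x|^2)^{1/2},\]
where $L\geq1$. Since $n\geq2$, we have $\beta>2$.

We extend $f$ by setting $f(u)=-mu$ for $u\leq0$, where $m=-f'(0)$, and $f(u)=1-u$ for $u\geq1$. This extension is globally Lipschitz, and we let $K={\rm Lip}(f)+m$. We also write
\[\mathcal L=\Ds+m,\qquad g(u)=f(u)+mu,\qquad \mathcal G(u)=\int_0^ug.\]
Thus $g(u)=o(u)$ and $\mathcal G(u)=o(u^2)$ as $u\to0$.

We will use the following standard facts.

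\begin{itemize}
\item[(F1)] For $\lambda>0$, the fundamental solution $G_\lambda$ of $\Ds+\lambda$ is positive, radially decreasing, and smooth away from the origin. Its integral is $1/\lambda$, and $|x|^\beta G_\lambda(x)$ has a positive limit at infinity; see \cite[Lemma C.1]{FLS}.
\item[(F2)] For $h\in L^\infty$, the problem $\Ds u+\lambda u=h$ in $\Omega$, $u=0$ in $\R^n\setminus\Omega$, has a unique bounded continuous solution $G^\Omega_\lambda h$. The kernel satisfies $0<G_\lambda^\Omega(x,y)\leq G_\lambda(x-y)$ in $\Omega\times\Omega$. The maximum principle holds in $\Omega$ for bounded continuous functions and operators $\Ds+V$, with $V$ bounded and $\inf V>0$. See \cite{Bogdan}.
\item[(F3)] A bounded function with bounded fractional Laplacian in an open set is locally H\"older continuous there. Bounded solutions of $\Ds u=f(u)+q$, with $q$ smooth, are locally of class $C^{1,\alpha}\cap C^{2s+\alpha}$. Both statements come with the usual interior estimates; see \cite{Silvestre}.
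\end{itemize}

Set $G=G_m$. If $\widetilde G$ is the same kernel in dimension $n+2$, then $G'(r)=-2\pi r\,\widetilde G(r)$. Applying (F1) to $\widetilde G$, we find that for some $\kappa>0$
\begin{equation}\label{gradG}
\int_{\R^n}|z|\,|\nabla G(z)|\,dz<\infty,\qquad \nabla G(z)=-\bigl(\kappa+o(1)\bigr)\frac{z}{|z|^{\beta+2}}\quad\textrm{as}\ |z|\to\infty.
\end{equation}

\begin{lem}\label{conv}
Let $0<\nu\leq\beta$, and let $k\in L^1(\R^n)$ satisfy $|k(z)|\leq C|z|^{-\beta}$ for $|z|\geq1/2$. Then,
\[|k|*\rho^{-\nu}\leq C\rho^{-\nu}\qquad\textrm{and}\qquad|\Ds\rho^{-\nu}|\leq CL^{-2s}\rho^{-\nu},\]
with $C$ independent of $L$.
\end{lem}

\begin{proof}
Fix $x$, and split $\int|k(x-y)|\rho(y)^{-\nu}dy$ into two regions. Where $\rho(y)\geq\rho(x)/2$, the integral is at most $C\rho(x)^{-\nu}$. In the other region $|x-y|\geq\rho(x)/2$ and $\rho(y)^{-\nu}\leq\rho(x)^{\beta-\nu}\omega(y)$, which gives the same bound.

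When $L=1$, the second inequality follows from the first one and from $|D^2\rho^{-\nu}|\leq C\rho^{-\nu}$. The general case follows by scaling.
\end{proof}

Next we split the nonlinearity. Fix $\eps>0$ such that $f'\leq-m/2$ in $(-\infty,2\eps]$. Let $f_1$ be a smooth function with
\[f_1=0\ \textrm{ in }(-\infty,\eps],\qquad 0\leq f_1'\leq K,\qquad f_1'=K\ \textrm{ in }[2\eps,\infty).\]
Then $f_0=f-f_1$ satisfies $-2K\leq f_0'\leq-m/2$ almost everywhere.

\begin{lem}\label{solver}
For each $h\in L^\infty$ there is a unique solution $u=S_\Omega h$ of
\[\Ds u-f_0(u)=h\ \textrm{ in }\Omega,\qquad u=0\ \textrm{ in }\R^n\setminus\Omega.\]
Moreover, writing $S=S_{\R^n}$, we have
\[|S_\Omega h-S_\Omega\tilde h|\leq G_{m/2}*|h-\tilde h|\qquad\textrm{and}\qquad|S_\Omega h-Sh|\leq\sup_{\R^n\setminus\Omega}|Sh|.\]
\end{lem}

\begin{proof}
The map $u\mapsto G^\Omega_{2K}\bigl(h+f_0(u)+2Ku\bigr)$ is a contraction in $L^\infty$. This gives existence and uniqueness. The function $d=|S_\Omega h-S_\Omega\tilde h|$ satisfies
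\[d\leq G_{2K}*\bigl(|h-\tilde h|+(2K-m/2)\,d\bigr).\]
Iterating and using the resolvent identity, we obtain the first bound. Finally, $S_\Omega h-Sh$ is annihilated in $\Omega$ by an operator $\Ds+V$ with $m/2\leq V\leq2K$, and the second bound follows from (F2).
\end{proof}

We now state the identity. Its two sides are vectors in $\R^n$.

\begin{lem}\label{poh}
Let $q\in C^\infty_c(\Omega)$, and let $u\in L^1(\R^n)$ solve $\Ds u=f(u)+q$ in $\Omega$, with $u=0$ in $\R^n\setminus\Omega$. Set
\[h=g(u)+q,\qquad w=G*h-u.\]
Let $X$ be a bounded Lipschitz function whose support is at distance at least $1$ from $\R^n\setminus\Omega$. Then $|\nabla w|\leq C\,\omega*|w|$ in the support of $X$, and
\begin{equation}\label{poh-eq}
-\int Xq\,\nabla u=\mathcal P(X)+\int Xh\,\nabla w,
\end{equation}
where
\[\mathcal P(X)=-\int\mathcal G(u)\nabla X-\frac12\iint\bigl(X(x)-X(y)\bigr)h(x)h(y)\nabla G(x-y)\,dx\,dy.\]
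In particular, $\int q\,\nabla u=0$ when $\Omega=\R^n$.
\end{lem}

\begin{proof}
Note that $\mathcal Lw=0$ in $\Omega$. Let $\chi_0\in C^\infty_c(B_{1/2})$ equal $1$ near the origin, and write $\mathcal L(\chi_0G)=\delta_0-\Phi$. The function $\Phi=\mathcal L\bigl((1-\chi_0)G\bigr)$ is smooth. Outside $B_1$ it is a multiple of $(\chi_0G)*|z|^{-\beta}$, and so $|\nabla\Phi|\leq C\omega$. Near the support of $X$ we have
\[w-\Phi*w=(\chi_0G)*\mathcal Lw=0,\]
which gives the bound on $\nabla w$.

By dominated convergence and \eqref{gradG}, it suffices to prove \eqref{poh-eq} when $X$ has compact support. On the one hand,
\[\int Xh\,\nabla u=-\int\mathcal G(u)\nabla X+\int Xq\,\nabla u.\]
On the other hand, $u=G*h-w$ and
\[\int Xh\,\nabla(G*h)=\frac12\iint\bigl(X(x)-X(y)\bigr)h(x)h(y)\nabla G(x-y)\,dx\,dy.\]
Indeed, this formula holds for the Lipschitz kernels $\min\{G,j\}$ because their gradients are odd. We can let $j\to\infty$ on the left side after integrating by parts, and on the right side by \eqref{gradG}. Comparing the two expressions we get \eqref{poh-eq}.

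When $\Omega=\R^n$ we have $w=0$, and we take $X\equiv1$.
\end{proof}

\section{The degree of a single spike}\label{sec3}

Let $\psi(x)=\exp\bigl(-1/(1-|x|^2)\bigr)$ in $B_1$, extended by zero. For a continuous function $v$ we define the vector and the matrix
\[\gamma(v)=\int v\,\nabla\psi,\qquad H(v)=-\int v\,D^2\psi.\]
The condition $\gamma(v)=0$ will fix the center of a spike.

Given $R\geq3$, take $\chi\in C^\infty_c(B_R)$ with $0\leq\chi\leq1$ and $\chi=1$ in $B_{R-1}$. For $v\in C(\overline{B_R})$, set
\[h_v=\chi f_1(v)-\gamma(v)\cdot\nabla\psi,\qquad U_v=Sh_v,\qquad T(v)=U_v|_{\overline{B_R}},\qquad M(v)=m\int_{\R^n}U_v.\]
By Lemma \ref{solver} and (F3), the map $T$ is continuous and compact. Moreover $|U_v|\leq C\omega$ when $v$ is in a bounded set, and $v\mapsto U_v$ is Lipschitz with values in $L^1\cap L^\infty$.

The aim of this section is to prove the following.

\begin{prop}\label{one}
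There exist $R\geq3$, a bounded open set $\U\subset C(\overline{B_R})$, and positive constants $d_0$, $M_-$, $M_+$ such that:
\begin{itemize}
\item[(a)] $\|v-T(v)\|_{L^\infty}\geq d_0$ on $\partial\U$, and $\deg(I-T,\U,0)\neq0$.
\item[(b)] For all $v\in\overline\U$, the matrix $H(v)$ is positive definite, and
\[v(0)\geq\theta,\qquad M_-\leq M(v)\leq M_+,\qquad U_v\leq3\eps/4\ \textrm{ in }\R^n\setminus B_{R-1}.\]
\end{itemize}
\end{prop}

We will deform the equation by adding a forcing term. Let $\mathcal S$ be the set of pairs $(t,U)$, with $t\geq0$, such that
\[\Ds U=f(U)+t\psi\ \textrm{ in }\R^n,\qquad U\to0\ \textrm{ at infinity},\qquad\gamma(U)=0.\]
We need two lemmas on this set.

\begin{lem}\label{radial}
If $(t,U)\in\mathcal S\setminus\{(0,0)\}$, then $U$ is positive, radial, and strictly decreasing in $|x|$.
\end{lem}

\begin{proof}
Evaluating the equation at a nonpositive minimum shows that $U>0$.

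Fix a unit vector $e$. For $\lambda>0$, let $\Pi_\lambda=\{x\cdot e>\lambda\}$, let $x^\lambda$ be the reflection of $x$ across $\partial\Pi_\lambda$, and let $w_\lambda(x)=U(x^\lambda)-U(x)$. In $\Pi_\lambda$ we have $\psi(x^\lambda)\geq\psi(x)$. Hence, for $x\in\Pi_\lambda$,
\begin{equation}\label{mp}
\begin{split}
f\bigl(U(x^\lambda)\bigr)-f\bigl(U(x)\bigr)&\leq\Ds w_\lambda(x)\\
&=\int_{\Pi_\lambda}\bigl(w_\lambda(x)-w_\lambda(y)\bigr)k(x,y)\,dy+\frac{c\,w_\lambda(x)}{(x\cdot e-\lambda)^{2s}},
\end{split}
\end{equation}
where $c>0$ and $k(x,y)=c_{n,s}\bigl(|x-y|^{-\beta}-|x-y^\lambda|^{-\beta}\bigr)>0$. This has two consequences.

First, at a negative minimum $x$ of $w_\lambda$ in $\Pi_\lambda$, we have $U(x)>2\eps$ and $(x\cdot e-\lambda)^{2s}\geq c/K$. Thus such minima lie in a fixed compact set, and stay away from $\partial\Pi_\lambda$. Second, if $w_\lambda\geq0$ in $\Pi_\lambda$ and it vanishes at a point of $\Pi_\lambda$, then $w_\lambda\equiv0$.

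By the first property, $w_\lambda\geq0$ in $\Pi_\lambda$ for all large $\lambda$. Let $\lambda_*\geq0$ be the smallest number such that this holds for all $\lambda>\lambda_*$. Since $U$ is positive and tends to zero, it cannot be symmetric with respect to two parallel hyperplanes.

Suppose that $\lambda_*>0$. Taking a limit of negative minima, we find a zero of $w_{\lambda_*}$ in $\Pi_{\lambda_*}$, so that $w_{\lambda_*}\equiv0$. Then $w_\lambda>0$ in $\Pi_\lambda$ for all $\lambda>\lambda_*$. That is, $U$ is symmetric with respect to $\partial\Pi_{\lambda_*}$ and strictly decreasing away from it. In particular $U(x)>U(x^0)$ when $x\cdot e>0$, and
\[\gamma(U)\cdot e=\int_{\{x\cdot e>0\}}\bigl(U(x)-U(x^0)\bigr)\partial_e\psi(x)\,dx<0.\]
This contradicts $\gamma(U)=0$.

Therefore $\lambda_*=0$ for every $e$, and $U$ is radial. As before, $w_\lambda>0$ in $\Pi_\lambda$ for all $\lambda>0$, which gives the strict monotonicity.
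\end{proof}

\begin{lem}\label{bounds}
There exist $t_0$ and $R\geq3$ such that every $(t,U)\in\mathcal S$ satisfies $t<t_0$ and $U\leq\eps/2$ in $\R^n\setminus B_{R-1}$. Moreover, $\mathcal S$ is compact in $\R\times L^\infty(\R^n)$.
\end{lem}

\begin{proof}
Let $F(u)=\int_0^uf$, and let $V$ minimize
\[\frac12\int|(-\Delta)^{s/2}V|^2-\int F(V)\]
among the $H^s$ functions supported in $\overline{B_r}$. For the competitor $\min\{1,(r-|x|)_+\}$ the first term is $O(r^{n-s})$, by interpolation. Since $F(1)>0$, the minimum is negative for large $r$, and we fix such an $r$. By truncation we may take $0\leq V\leq1$. Then $V\not\equiv0$ is continuous, and it solves $\Ds V=f(V)$ in $B_r$.

For $(t,U)\in\mathcal S$ we have
\[U=G_K*\bigl(f(U)+KU+t\psi\bigr)\geq t\,G_K*\psi.\]
Thus, there is $t_0$ such that $U>V$ in $\R^n$ whenever $t\geq t_0$. In that case, since $U\to0$ at infinity, some translate $\widetilde V$ of $V$ touches $U$ from below at a point $x$. We have $\widetilde V(x)=U(x)>0$, and hence $\Ds(U-\widetilde V)(x)=t\psi(x)\geq0$. This is impossible at a zero of the nonnegative function $U-\widetilde V\not\equiv0$. Hence $t<t_0$. Evaluating the equation at the maximum of $U$, we also find $U\leq1+t_0$.

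Assume now that there are $(t_j,U_j)\in\mathcal S$ and $r_j\to\infty$ with $U_j(r_je_1)=\eps/2$. By Lemma \ref{radial} and (F3), a subsequence of $U_j(r_je_1+\cdot\,)$ converges locally uniformly to a nonincreasing function $Z(x_1)$, with
\[\Ds Z=f(Z)\ \textrm{ in }\R,\qquad Z(0)=\eps/2.\]
The limits of $Z$ are zeros of $f$. Thus $Z(+\infty)=0$ and $Z(-\infty)\in\{\theta,1\}$.

We have $\int Z'\Ds Z=0$. Indeed, if we remove the region $|z|<\delta$ from the integral defining $\Ds Z$, we obtain the convolution of $Z'\in L^1$ with a bounded odd kernel, and these truncations converge uniformly as $\delta\to0$. It follows that $F(Z(-\infty))=0$. This contradicts $F(\theta)<0<F(1)$, and so the radius $R$ exists.

Finally, $U=S\bigl(f_1(U)+t\psi\bigr)$, where the source is uniformly bounded and supported in $B_R$. Hence $U\leq C\omega$, and compactness follows from (F3).
\end{proof}

With these two lemmas we can compute the degree.

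\begin{proof}[Proof of Proposition \ref{one}]
Take $R$ and $t_0$ from Lemma \ref{bounds}, and define
\[T_t(v)=S(h_v+t\psi)|_{\overline{B_R}}.\]
For $(t,U)\in\mathcal S$, the restriction of $U$ is a fixed point of $T_t$, and it determines $U$. We identify $\mathcal S$ with this compact set of fixed points.

We claim that every fixed point $(t,v)$, with $t\geq0$, that is close enough to some $(t_1,U_1)\in\mathcal S$ belongs to $\mathcal S$. By Lemma \ref{solver}, the function $U=S(h_v+t\psi)$ satisfies $|U|\leq C\omega$ and is uniformly close to $U_1$. In particular $U<\eps$ outside $B_{R-1}$, so that $\chi f_1(v)=f_1(U)$ and
\[\Ds U=f(U)+t\psi-\gamma\cdot\nabla\psi,\qquad\gamma=\gamma(U).\]
We have to show that $\gamma=0$.

If $U_1\not\equiv0$, then Lemma \ref{radial} gives
\begin{equation}\label{Hpos}
H(U_1)=\Bigl(\frac1n\int\nabla U_1\cdot\nabla\psi\Bigr){\rm Id}>0,
\end{equation}
and so $H(U)>0$. Lemma \ref{poh} yields $\bigl(t\,{\rm Id}+H(U)\bigr)\gamma=0$, and thus $\gamma=0$.

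If $U_1\equiv0$, then $U<\eps$ everywhere. The function $Z(x)=U(x)-U(-x)$ solves $\Ds Z+VZ=-2\gamma\cdot\nabla\psi$, with $V\geq m/2$. Testing with $Z$ gives $0\leq-4|\gamma|^2$. The claim is proved.

Consequently, $\mathcal S$ has a bounded open neighborhood in $[0,t_0]\times C(\overline{B_R})$ whose closure contains no other fixed points. The degree of $I-T_t$ on the slices of this neighborhood does not depend on $t$. It vanishes at $t=t_0$, where there are no fixed points.

At $t=0$ the fixed points are $v=0$ and the elements of
\[\mathcal M=\{U\not\equiv0\,:\,(0,U)\in\mathcal S\}.\]
Each $U\in\mathcal M$ satisfies $f(U(0))>0$, that is, $U(0)>\theta$. Hence $\mathcal M$ is compact and the fixed point $0$ is isolated.

Near $0$ we have $T(v)=S(-\gamma(v)\cdot\nabla\psi)|_{\overline{B_R}}$. If $U=S(-\lambda\gamma(U)\cdot\nabla\psi)$ with $\lambda\in[0,1]$, then testing with $U$ gives
\[\frac m2\int U^2\leq-\lambda|\gamma(U)|^2,\]
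and $U\equiv0$. So the index of $0$ is $1$.

It follows that $\deg(I-T,\U,0)=-1$ for every sufficiently small neighborhood $\U$ of $\mathcal M$. The constant $d_0$ exists because $T$ is compact. If $\U$ is small enough, then (b) follows by continuity from \eqref{Hpos}, Lemma \ref{bounds}, and the positivity and compactness of $\mathcal M$.
\end{proof}

\section{The flux along a chain}\label{sec4}

In this section we place $2N+1$ spikes at mutual distances at least $\ell$. We assume that
\begin{equation}\label{Ll}
D_L\subset\Omega\qquad\textrm{and}\qquad L^{\beta-2}\geq\ell^{\beta+2}.
\end{equation}
In particular, $L\geq\ell$ and $L^{1-\beta}\leq L^{2-\beta}\leq\ell^{-\beta-2}$.

The positions are described by vectors $b=(b_k)_{-N\leq k<N}$, with
\[b_k=(r_k,\sigma_k)\in\R\times\R^{n-1},\qquad r_k\geq1,\qquad|\sigma_k|\leq a/8.\]
We set $p_0=0$ and $p_{k+1}=p_k+\ell b_k$, and we denote by $\xi_k$ the first coordinate of $p_k$. Then
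\begin{equation}\label{incone}
\xi_{k+1}-\xi_k\geq\ell,\qquad|p_k'|\leq\frac a8|\xi_k|.
\end{equation}

Given profiles $v=(v_k)_{|k|\leq N}$ in $\overline\U$, we define
\[u=S_\Omega\Bigl(\sum_kh_{v_k}(\,\cdot-p_k)\Bigr),\qquad\mathcal T_k(v,b)=u(p_k+\cdot\,)|_{\overline{B_R}}.\]
The map $\mathcal T=(\mathcal T_k)$ is continuous and compact. We also define the normalized flux
\[\Theta_k(v)=\frac{\ell^{\beta+1}}{\kappa}\sum_{j>k}H(v_j)\gamma(v_j),\qquad-N\leq k<N.\]

From now on, $\ell$ is large. The constants $C$ and the terms $o(1)$, as $\ell\to\infty$, are uniform with respect to $N$, $k$, $v$, $b$, $L$, and $\Omega$.

The next result is the key estimate of the paper.

\begin{prop}\label{flux}
Assume that $v=\mathcal T(v,b)$. Then,
\begin{equation}\label{eq-q}
\Ds u=f(u)+q\ \textrm{ in }\Omega,\qquad q=-\sum_j\gamma(v_j)\cdot\nabla\psi(\,\cdot-p_j).
\end{equation}
Moreover,
\begin{equation}\label{flux-eq}
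\Theta_k=\sum_{i\leq k<j}\mu_{ij}\sum_{i\leq l<j}b_l+o(1),\qquad\textrm{where}\quad\mu_{ij}=\frac{M(v_i)M(v_j)}{|b_i+\dots+b_{j-1}|^{\beta+2}}.
\end{equation}
\end{prop}

The proof requires two lemmas. Let
\[W(x)=\sum_j\omega(x-p_j),\qquad E=\Bigl\{|x'|\geq\tfrac14\bigl(L+a|x_1|\bigr)\Bigr\},\]
so that $\R^n\setminus\Omega\subset E$. Let $\Sigma_k$ be the set of points $x$ for which $|x_1-\xi_j|$ is smallest at $j=k$.

\begin{lem}\label{basic}
For all $v$ and $b$ as above, we have $|u|\leq CW\leq C$,
\begin{equation}\label{far}
W\leq C\rho^{1-\beta}\ \textrm{ in }E,\qquad\int W\rho^{1-\beta}\leq C\ell^{-\beta-2},
\end{equation}
and
\begin{equation}\label{near}
|u-U_{v_k}(\,\cdot-p_k)|\leq C\ell^{-\beta}\quad\textrm{in }\Sigma_k.
\end{equation}
\end{lem}

\begin{proof}
The bound $|u|\leq CW$ follows from Lemma \ref{solver}, and $W\leq C$ from \eqref{incone}.

The function $|x'|-\frac a4|x_1|$ is $2$-Lipschitz. It is at least $L/4$ in $E$, and at most $-\frac a8|\xi_j|$ at $p_j$. Hence, for $x\in E$, we have $|x-p_j|\geq c(L+|p_j|)$, and therefore
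\[|x-p_j|\geq c\bigl(L+|x|+|j|\bigr).\]
Summing in $j$ gives the first bound in \eqref{far}. By Lemma \ref{conv}, and since $\beta>2$,
\[\int W\rho^{1-\beta}\leq C\sum_j\rho(p_j)^{1-\beta}\leq CL^{2-\beta}\leq C\ell^{-\beta-2}.\]

Finally, let $u^0=S\bigl(\sum_jh_{v_j}(\,\cdot-p_j)\bigr)$. By Lemma \ref{solver},
\[|u-u^0|\leq C\sup_EW\leq CL^{1-\beta},\qquad|u^0-U_{v_k}(\,\cdot-p_k)|\leq C\sum_{j\neq k}\omega(\,\cdot-p_j).\]
In $\Sigma_k$ we have $|x-p_j|\geq\ell|j-k|/2$, and \eqref{near} follows.
\end{proof}

Let $\eta_k=\eta_k(x_1)$ be the continuous function that equals $0$ for $x_1\leq\xi_k+\ell/3$, equals $1$ for $x_1\geq\xi_k+2\ell/3$, and is affine in between.

\begin{lem}\label{cross}
We have
\[\int W^2|\nabla\eta_k|+\iint|\eta_k(x)-\eta_k(y)|\,W(x)W(y)\,|\nabla G(x-y)|\,dx\,dy\leq C\ell^{-\beta-1}.\]
\end{lem}

\begin{proof}
The translates by the points $-\xi_j$ of an interval of length $\ell$ have disjoint interiors. Thus, the integral of $W$ over any slab $\{t<x_1<t+\ell\}$ is at most $\int\omega$. Also, $W\leq C\ell^{-\beta}$ in the slab
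\[A=\{\xi_k+\ell/4<x_1<\xi_k+3\ell/4\}.\]
Since $|\nabla\eta_k|\leq(3/\ell)\mathbf 1_A$, this bounds the first integral.

In the double integral we may assume that $x_1>y_1$ and $\eta_k(x)\neq\eta_k(y)$. If $x_1-y_1<\ell/12$, then both points lie in $A$. These pairs contribute at most
\[\frac3\ell\,\sup_AW\int_AW\int_{\R^n}|z|\,|\nabla G(z)|\,dz\leq C\ell^{-\beta-1}.\]

The other pairs satisfy $x_1-y_1\geq\ell/12$, $x_1>\xi_k+\ell/3$, and $y_1<\xi_k+2\ell/3$. We divide these two half-spaces into consecutive slabs of width $\ell$, labeled by $i,j\geq0$. For a pair in the slabs $i$ and $j$ we have $|x-y|\geq c\ell(1+i+j)$. By \eqref{gradG}, these pairs contribute at most
\[C\ell^{-\beta-1}\sum_{i,j\geq0}(1+i+j)^{-\beta-1}\leq C\ell^{-\beta-1}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{flux}]
By \eqref{near} and Proposition \ref{one}(b), we have $u<\eps$ outside the balls $B_{R-1}(p_j)$. Since $v_j=u(p_j+\cdot\,)$ in $B_R$, the terms $\chi f_1(v_j)$, centered at the points $p_j$, add up to $f_1(u)$. This gives \eqref{eq-q}.

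Let $h$ and $w$ be as in Lemma \ref{poh}. Then $|h|\leq CW$, and $|G*h|\leq CW$ by Lemma \ref{conv}. Let $\zeta$ be a cutoff function, with $0\leq\zeta\leq1$ and $|\nabla\zeta|\leq C$, that equals $1$ outside $E$ and vanishes where $|x'|\geq\frac12(L+a|x_1|)$. Its support is at distance at least $L/4$ from $\R^n\setminus\Omega$.

We apply Lemma \ref{poh} with $X=\eta_k\zeta$. In $B_1(p_j)$, this function equals $1$ if $j>k$ and $0$ otherwise. Hence,
\begin{equation}\label{start}
\kappa\,\ell^{-\beta-1}\Theta_k=\mathcal P(\eta_k\zeta)+\int\eta_k\zeta\,h\,\nabla w.
\end{equation}
We estimate the right hand side in three steps.

\vspace{1mm}
\emph{Step 1. The effect of the boundary.} We have $\mathcal Lw=0$ in $\Omega$. Outside $\Omega$, \eqref{far} gives $|w|=|G*h|\leq C\rho^{1-\beta}$. By Lemma \ref{conv}, $\mathcal L\rho^{1-\beta}\geq0$ for large $L$, and so $|w|\leq C\rho^{1-\beta}$ in all of $\R^n$. By Lemmas \ref{poh} and \ref{conv}, the same bound holds for $\nabla w$ in the support of $\zeta$. Thus, by \eqref{far}, the last term in \eqref{start} is $O(\ell^{-\beta-2})$.

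The function $Y=\eta_k(1-\zeta)$ is supported in $E$, and it satisfies
\[|Y(x)-Y(y)|\leq C\min\{1,|x-y|\}.\]
Applying Lemma \ref{conv} to the kernel $\min\{1,|z|\}|\nabla G(z)|$, and then \eqref{far}, we get
\[|\mathcal P(Y)|\leq C\int_EW^2\leq C\ell^{-\beta-2}.\]
So the right hand side of \eqref{start} equals $\mathcal P(\eta_k)+o(\ell^{-\beta-1})$.

\vspace{1mm}
\emph{Step 2. The tails of the spikes.} Let $B^j=B_{\sqrt\ell}(p_j)$. Outside these balls we have $W\leq C\ell^{-\beta/2}$ and $q=0$, and therefore
\[|h|=|g(u)|\leq o(1)\,W,\qquad|\mathcal G(u)|\leq o(1)\,W^2.\]
By Lemma \ref{cross}, the first term of $\mathcal P(\eta_k)$ is $o(\ell^{-\beta-1})$. The same is true for the part of the double integral in which $x$ or $y$ lies outside the balls. Since $\eta_k$ is constant on each ball, we are left with
\begin{equation}\label{mainterm}
\mathcal P(\eta_k)=-\sum_{i\leq k<j}\int_{B^j}\int_{B^i}h(x)h(y)\nabla G(x-y)\,dy\,dx+o(\ell^{-\beta-1}).
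\end{equation}

\vspace{1mm}
\emph{Step 3. The interaction between spikes.} Let $g_0(u)=f_0(u)+mu$. In $B^j$ we have $h=h_{v_j}(\,\cdot-p_j)+g_0(u)$. On the other hand, $U_{v_j}=G*\bigl(h_{v_j}+g_0(U_{v_j})\bigr)$, so that
\[\int_{\R^n}\bigl(h_{v_j}+g_0(U_{v_j})\bigr)=M(v_j).\]
Using \eqref{near} and $|U_{v_j}|\leq C\omega$, we obtain
\[\int_{B^j}h=M(v_j)+O\bigl(\ell^{n/2-\beta}+\ell^{-s}\bigr),\qquad\int_{B^j}|h|\leq C.\]
Furthermore, for $x\in B^j$ and $y\in B^i$, \eqref{gradG} gives
\[-\nabla G(x-y)=\kappa\frac{p_j-p_i}{|p_j-p_i|^{\beta+2}}+o(1)\bigl(\ell(j-i)\bigr)^{-\beta-1}.\]
We insert these expansions in \eqref{mainterm}. Since $\sum_{i\leq k<j}(j-i)^{-\beta-1}\leq C$, we find \eqref{flux-eq}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec5}

We now choose the positions so that the flux does not depend on $k$. This removes the term $q$ at all the spikes except the first and the last one.

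\begin{prop}\label{finite}
There exist $\Lambda>2$ and $\ell$, depending only on $n$, $s$, $a$, and $f$, such that the following holds. If \eqref{Ll} is satisfied, then for every $N\geq1$ there are $v\in\U^{2N+1}$ and $b$, with $1<r_k<\Lambda$ and $|\sigma_k|<a/8$, such that
\[v=\mathcal T(v,b)\qquad\textrm{and}\qquad\gamma(v_j)=0\quad\textrm{for }|j|<N.\]
\end{prop}

The transversal components $\sigma_k$ will be controlled by the next lemma.

\begin{lem}\label{matrix}
Let $\alpha_{ij}$, $-N\leq i<j\leq N$, satisfy
\[0\leq\alpha_{ij}\leq C_0(j-i)^{-\beta-2},\qquad\alpha_{i,i+1}\geq c_0>0.\]
Then, for all real numbers $(\sigma_l)_{-N\leq l<N}$,
\[\max_k|\sigma_k|\leq C\max_k\Bigl|\sum_{i\leq k<j}\alpha_{ij}\sum_{i\leq l<j}\sigma_l\Bigr|,\]
where $C$ depends only on $c_0$, $C_0$, and $\beta$.
\end{lem}

\begin{proof}
The sum on the right is $(A\sigma)_k$, where $A_{kl}$ is the sum of the $\alpha_{ij}$ with $i\leq\min\{k,l\}$ and $j>\max\{k,l\}$. We have
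\[0\leq A_{kl}\leq C(1+|k-l|)^{-\beta},\qquad\sigma\cdot A\sigma=\sum_{i<j}\alpha_{ij}\Bigl(\sum_{i\leq l<j}\sigma_l\Bigr)^2\geq c_0\|\sigma\|_2^2.\]

Fix $k_0$, and let $P$ be the diagonal matrix with entries $\pi_k=(1+\delta|k-k_0|)^{-1}$. Then $|\pi_k/\pi_l-1|\leq\delta|k-l|$. Since $\beta>2$, Schur's test shows that $\|PAP^{-1}-A\|\leq C\delta$, and we fix $\delta$ so that this is at most $c_0/2$. Thus,
\[\frac{c_0}2|\sigma_{k_0}|\leq\frac{c_0}2\|P\sigma\|_2\leq\|PA\sigma\|_2\leq\|\pi\|_2\max_k|(A\sigma)_k|.\]
As $\|\pi\|_2$ is bounded independently of $N$ and $k_0$, the result follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{finite}]
Set $\tau=2^{-\beta-3}M_-^2$, and choose $\Lambda>2$ such that
\[M_+^2\sum_{i,j\geq0}(\Lambda+i+j)^{-\beta-1}\leq\frac\tau2.\]
Let $\mathcal O$ be the open set of pairs $(v,b)$ with $v_k\in\U$, $1<r_k<\Lambda$, and $|\sigma_k|<a/8$ for all $k$. Write $\Theta_k=(\Theta_k^1,\Theta_k')\in\R\times\R^{n-1}$. For $\lambda\in[0,1]$, we consider the system
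\begin{equation}\label{system}
\left\{\begin{array}{l}
v_k-\mathcal T_k(v,b)=0\\
\lambda(\tau-\Theta_k^1)+(1-\lambda)(r_k-2)=0\\
\lambda\Theta_k'+(1-\lambda)\sigma_k=0.
\end{array}\right.
\end{equation}
Its left hand side is a compact perturbation of the identity in $\overline{\mathcal O}$. We claim that, if $\ell$ is large independently of $N$, then \eqref{system} has no solutions on $\partial\mathcal O$.

First, \eqref{near} gives
\begin{equation}\label{decouple}
\|\mathcal T_k(v,b)-T(v_k)\|_{L^\infty}\leq C\ell^{-\beta}<d_0\quad\textrm{in }\overline{\mathcal O}.
\end{equation}
By Proposition \ref{one}(a), no solution has $v_k\in\partial\U$.

Next, any solution satisfies \eqref{flux-eq}, and all the terms in that sum have a positive first component. If $r_k=1$, then $|b_k|\leq2$, and the term $(i,j)=(k,k+1)$ gives $\Theta_k^1\geq2\tau-o(1)$. If $r_k=\Lambda$, then $\Theta_k^1\leq\tau/2+o(1)$ by the choice of $\Lambda$. In both cases $\tau-\Theta_k^1$ and $r_k-2$ are nonzero and have the same sign, so the second equation fails.

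Finally, by \eqref{flux-eq}, the third equation reads
\[\sum_{i\leq k<j}\alpha_{ij}\sum_{i\leq l<j}\sigma_l=o(1),\qquad\alpha_{ij}=\lambda\mu_{ij}+(1-\lambda)\mathbf 1_{\{j=i+1\}}.\]
These coefficients satisfy the hypotheses of Lemma \ref{matrix}, with
\[C_0=M_+^2+1,\qquad c_0=\min\bigl\{1,M_-^2(\Lambda+1)^{-\beta-2}\bigr\}.\]
Applying the lemma to each component, we get $\max_k|\sigma_k|=o(1)<a/8$. This proves the claim.

Therefore, the degree of \eqref{system} in $\mathcal O$ does not depend on $\lambda$. At $\lambda=0$ the last two equations say that $b_k=2e_1$. We can then deform $\mathcal T_k(v,b)$ linearly into $T(v_k)$, and by \eqref{decouple} no zeros appear on $\partial\mathcal O$. The resulting map is a product, and its degree is
\[\deg(I-T,\U,0)^{2N+1}\neq0.\]

Hence \eqref{system} has a solution at $\lambda=1$, for which $\Theta_k=\tau e_1$ for all $k$. For $|j|<N$, the equality $\Theta_{j-1}=\Theta_j$ gives $H(v_j)\gamma(v_j)=0$. Since $H(v_j)$ is invertible, $\gamma(v_j)=0$.
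\end{proof}

It remains to let the length of the chain go to infinity.

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\ell$ as in Proposition \ref{finite}, set $L=\ell^{(\beta+2)/(\beta-2)}$, and let $L_0=L+2$. After a rigid motion we may assume that $D_{L_0}\subset\Omega$.

Let $u_N$ be the function given by Proposition \ref{finite}. By \eqref{eq-q},
\[u_N=G_m^\Omega\bigl(g(u_N)+q_N\bigr),\]
where $q_N$ is uniformly bounded and supported in the unit balls centered at $p_{-N}$ and $p_N$. Along a diagonal subsequence, each point $p_k$ converges and, by (F3), $u_N$ converges locally uniformly in $\Omega$. The supports of $q_N$ go to infinity. By dominated convergence, the limit $u$, extended by zero, satisfies $u=G_m^\Omega g(u)$. Hence it is a solution of \eqref{eq}.

The bounds \eqref{shape} follow from Lemma \ref{basic} and Proposition \ref{one}(b). Moreover, $u|_{\overline{B_R}}\in\overline\U$ and $\gamma(u)=0$.

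Let us check that $0<u\leq1$. We have $u=G_K^\Omega\bigl(f(u)+Ku\bigr)$, and the function $t\mapsto f(t)+Kt$ is increasing. If $\underline u=\inf u$ were negative, we would get $u\geq(1-m/K)\,\underline u$, a contradiction. If $\overline u=\sup u$ were larger than $1$, we would get $u\leq\overline u+f(\overline u)/K$, again a contradiction. Thus $0\leq u\leq1$. Since $u\not\equiv0$ and the kernel $G_K^\Omega$ is positive, $u>0$ in $\Omega$.

Finally, $z+D_L\subset\Omega$ for every $z\in B_1$. Repeating the construction with the origin at $z$, we obtain a solution $u^z$ such that
\[\nabla(\psi*u^z)(z)=-\gamma\bigl(u^z(z+\cdot\,)\bigr)=0,\qquad D^2(\psi*u^z)(z)=-H\bigl(u^z(z+\cdot\,)\bigr)<0.\]
A smooth function has at most countably many nondegenerate critical points. Hence, uncountably many of the solutions $u^z$ are distinct.
\end{proof}

\section{Applications to epigraphs and to power nonlinearities}\label{sec6}

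We start with the two corollaries.

\begin{proof}[Proof of Corollary \ref{cor-epi}]
Let $\alpha_+$ and $\alpha_-$ be the two upper limits in \eqref{descent}. Set $\sigma=(\alpha_+-\alpha_-)/2$ and $a_0=-(\alpha_++\alpha_-)/4>0$. Then,
\[\varphi(te)\leq C_0+\sigma t-a_0|t|\qquad\textrm{for all }t\in\R.\]
For $h>C_0$, the distance from the point $(te,\sigma t+h)$ to $\R^n\setminus\Omega_\varphi$ is at least
\[\frac{h-C_0+a_0|t|}{\sqrt{1+{\rm Lip}(\varphi)^2}}.\]
We take the line formed by these points as the axis of the double cone. It follows that $\Omega_\varphi$ contains a copy of $D_L$, with an opening $a$ independent of $h$ and with $L\to\infty$ as $h\to\infty$. Theorem \ref{main} then applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-sharp}]
The uniqueness statements follow from \cite[Theorem 1.2]{BGWW}, after a rotation when $\varphi$ is affine. If $\varphi(y)=b|y|$ with $b<0$, then \eqref{descent} holds.

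Let now $\varphi$ be concave. If it is affine on every line through the origin, then $\varphi-\varphi(0)$ is odd, and so $\varphi$ is also convex and hence affine. Otherwise, some concave function $t\mapsto\varphi(te)$ is not affine. Its slope at $+\infty$ is then strictly smaller than its slope at $-\infty$, which is \eqref{descent}.
\end{proof}

For the last result we use the following theorem of Frank, Lenzmann, and Silvestre \cite{FLS}. If $1<p<\frac{n+2s}{n-2s}$, then the equation $\Ds Q+Q=Q^p$ in $\R^n$ has a positive, radially decreasing solution $Q\in H^{2s+1}\cap C^\infty$, with $Q\leq C\omega$, such that
\begin{equation}\label{nondeg}
\ker_{L^2}\bigl(\Ds+1-pQ^{p-1}\bigr)={\rm span}\{\partial_1Q,\dots,\partial_nQ\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{power}]
We set $f(u)=-u$ for $u\leq0$, and we modify $f$ for $u\geq Q(0)+1$ so that it is $C^1$ and globally Lipschitz. In Sections \ref{sec2}, \ref{sec4}, and \ref{sec5}, the bistable structure was used only through Proposition \ref{one} and to prove that $u\leq1$.

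Let us prove Proposition \ref{one} in the present case. Choose $R\geq3$ such that $Q\leq\eps/2$ outside $B_{R-1}$. The restriction of $Q$ is a fixed point of $T$. It satisfies $Q(0)>1$, and $H(Q)>0$ as in \eqref{Hpos}. By the implicit function theorem, $T$ is of class $C^1$.

An element of the kernel of $I-T'(Q)$ is the restriction of a function $V$, with $|V|\leq C\omega$, that solves
\[\Ds V+V-pQ^{p-1}V=-\gamma(V)\cdot\nabla\psi\quad\textrm{in }\R^n.\]
Testing with $\nabla Q$ gives $H(Q)\gamma(V)=0$, so that $\gamma(V)=0$. By \eqref{nondeg}, $V=e\cdot\nabla Q$ for some $e\in\R^n$. Then $0=\gamma(V)=H(Q)e$, and $V\equiv0$. Therefore $Q$ has index $\pm1$, and Proposition \ref{one} holds with $\U$ a small ball centered at $Q$.

If this ball is small and $\ell$ is large, then \eqref{near} gives $u\leq Q(0)+1$. Thus, the solutions constructed in Section \ref{sec5} solve the original equation.
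\end{proof}

\begin{thebibliography}{99}

\bibitem{BCN} H. Berestycki, L. Caffarelli, L. Nirenberg, \emph{Monotonicity for elliptic equations in unbounded Lipschitz domains}, Comm. Pure Appl. Math. 50 (1997).

\bibitem{BGW} H. Berestycki, C. Graham, J. Wei, \emph{Uniqueness and multiplicity for semilinear elliptic problems in unbounded domains}, preprint (2025).

\bibitem{BGWW} H. Berestycki, C. Graham, J. Wei, K. Wu, \emph{Uniqueness and stability for fractional semilinear equations}, arXiv:2612.45699.

\bibitem{Bogdan} K. Bogdan, T. Byczkowski, T. Kulczycki, M. Ryznar, R. Song, Z. Vondra\v cek, \emph{Potential Analysis of Stable Processes and its Extensions}, Lecture Notes in Math. 1980, Springer, 2009.

\bibitem{CS} X. Cabr\'e, Y. Sire, \emph{Nonlinear equations for fractional Laplacians, I: Regularity, maximum principles, and Hamiltonian estimates}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 31 (2014).

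\bibitem{CLL} W. Chen, C. Li, Y. Li, \emph{A direct method of moving planes for the fractional Laplacian}, Adv. Math. 308 (2017).

\bibitem{Dancer} E. N. Dancer, \emph{New solutions of equations on $\R^n$}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 30 (2001).

\bibitem{DDW} J. D\'avila, M. del Pino, J. Wei, \emph{Concentrating standing waves for the fractional nonlinear Schr\"odinger equation}, J. Differential Equations 256 (2014).

\bibitem{FLN} D. G. de Figueiredo, P.-L. Lions, R. D. Nussbaum, \emph{A priori estimates and existence of positive solutions of semilinear elliptic equations}, J. Math. Pures Appl. 61 (1982).

\bibitem{DSV} S. Dipierro, N. Soave, E. Valdinoci, \emph{On fractional elliptic equations in Lipschitz sets and epigraphs: regularity, monotonicity and rigidity results}, Math. Ann. 369 (2017).

\bibitem{FLS} R. L. Frank, E. Lenzmann, L. Silvestre, \emph{Uniqueness of radial solutions for the fractional Laplacian}, Comm. Pure Appl. Math. 69 (2016).

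\bibitem{Jaffard} S. Jaffard, \emph{Propri\'et\'es des matrices ``bien localis\'ees'' pr\`es de leur diagonale et quelques applications}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 7 (1990).

\bibitem{KKS} N. Korevaar, R. Kusner, B. Solomon, \emph{The structure of complete embedded surfaces with constant mean curvature}, J. Differential Geom. 30 (1989).

\bibitem{Malchiodi} A. Malchiodi, \emph{Some new entire solutions of semilinear elliptic equations on $\R^n$}, Adv. Math. 221 (2009).

\bibitem{MW} L. Mei, J. Wei, \emph{A proof of the fractional Lane--Emden conjecture}, arXiv:2610.10188.

\bibitem{OpenAI} OpenAI, \emph{The subcritical H\'enon--Lane--Emden conjecture}, preprint (2026), github.com/openai/math.

\bibitem{Silvestre} L. Silvestre, \emph{Regularity of the obstacle problem for a fractional power of the Laplace operator}, Comm. Pure Appl. Math. 60 (2007).

\end{thebibliography}

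\end{document}
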